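# Trigger photons needed for high-dimensional Greenberger-Horne-Zeilinger entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many trigger photons are needed to obtain an $N$-photon GHZ state with $d$ levels per photon from pair sources, linear optics and coincidence detection. For three photons we solve the problem completely: $m$ pairs yield dimension $2m-1$, and for larger $d$ the best possible fidelity is $(2m-1)/d$. For five or more photons we prove that one trigger never gives an exact GHZ state with $d\ge3$, which strengthens the recently established Krenn-Gu conjecture. We then show that $O(\sqrt N)$ triggers suffice for every fixed $d$, so the fraction of detected photons spent as triggers can tend to zero.

---

The three-particle states introduced by Greenberger, Horne and Zeilinger (GHZ) [1] were first observed with separated photons by Bouwmeester *et al.* [2]. Following the proposal of Ref. [3], they created two photon pairs and used one photon as a trigger, leaving the other three entangled in polarization. Twenty years later the same number of photons gave a GHZ state with three levels per photon [4]. Here we determine how far this method extends for three photons, and we give new lower and upper bounds on the number of triggers for more photons.

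Experiments without triggers are by now understood. Their amplitudes are sums over the perfect matchings of a graph [5]. In the absence of destructive interference, a theorem of Bogdanov [6] allows only two levels once there are more than four photons. The Krenn-Gu conjecture [7] states that interference does not help. After partial results [8,9], a computer-verified proof was given by Rajasekaran in September 2026 [10].

The corresponding question with triggers was raised in Ref. [7], and much less is known about it. Computer searches have produced individual solutions, including a six-photon, three-level state with two triggers [11]. General constructions exist, both post-selected [12,13] and heralded [14]. In all those known to us for $d\ge3$, the number of extra photons grows at least linearly with the number of entangled photons.

We begin by specifying the class of arrangements. Coherently pumped pair sources feed an arbitrary linear-optical network with $N\ge3$ signal ports and $t$ trigger ports, where $N+t$ is even. An event is kept when every port receives one photon. As in Ref. [2], we work to lowest order in the pump, so exactly $(N+t)/2$ pairs are created. The target is

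$$
|\mathrm{GHZ}_{N,d}\rangle=\frac1{\sqrt d}\sum_{c=1}^d|c\rangle^{\otimes N}. \tag{1}
$$

Each trigger detects a single mode. A trigger that accepts several modes only produces a mixture of the states considered here, so our impossibility results cover it too.

Let $\alpha_{vc}$ create a photon in mode $c$ of signal port $v$. Pairs shared between two signal ports are described by

$$
Q=\sum_{u<v}\sum_{a,b}W_{uv}(a,b)\,\alpha_{ua}\alpha_{vb},
$$

and we put $W_{vu}(b,a)=W_{uv}(a,b)$. A pair shared between trigger $\tau$ and the signal ports is described by a linear combination $z_\tau$ of the $\alpha_{vc}$. Pairs shared between two triggers define a weighted graph on the triggers. Summing over all ways of pairing the detected photons gives the unnormalized signal state

$$
|\psi\rangle=\Pi\,P(z)\,e^{Q}|0\rangle,\qquad P(z)=\sum_I H_I\prod_{\tau\in I}z_\tau . \tag{2}
$$

Here $\Pi$ projects onto one photon per signal port, and $I$ runs over sets of triggers. The number $H_I$ is the weighted sum of the perfect matchings of the triggers outside $I$. All pair amplitudes are arbitrary complex numbers. After a common rescaling, any choice of them can be realized optically [5,11].

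Our first result is that, for three signal photons and any odd $t$, the largest attainable fidelity with the state (1) is

$$
F_{\max}=\min\left\{1,\ \frac{t+2}{d}\right\}. \tag{3}
$$

Since $m$ pairs correspond to $t=2m-3$, they give an exact GHZ state of dimension $2m-1$ and of no higher dimension.

The idea is that every two additional triggers can supply two additional levels, while their unwanted contributions are cancelled by pairs sent directly to the signal ports. Write $t=2k+1$ and label the triggers $0$ and $i\pm$, with $i=1,\dots,k$. Join $0$, $i+$ and $i-$ in a triangle of unit weights for each $i$, so that the $k$ triangles share the vertex $0$.

Removing any one trigger leaves exactly one perfect matching. The linear part of $P$ is therefore $Z=\sum_\tau z_\tau$. Removing three triggers leaves one perfect matching if they include both $i+$ and $i-$ for some $i$, and none otherwise. Hence

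$$
|\psi\rangle=\Pi\Big[ZQ+\sum_{i=1}^k z_{i+}z_{i-}\,(Z-z_{i+}-z_{i-})\Big]|0\rangle . \tag{4}
$$

With $\beta_c=\alpha_{1c}+\alpha_{2c}+\alpha_{3c}$ and $\omega=e^{2\pi \mathrm i/3}$, choose

$$
\begin{aligned}
z_{i\pm}&=6^{-1/3}\left(\omega^{\pm1}\beta_{2i+2}+\omega^{\mp1}\beta_{2i+3}\right),\\
z_0&=\alpha_{11}+\alpha_{22}+\alpha_{33}-\sum_i(z_{i+}+z_{i-}),\\
Q&=\alpha_{21}\alpha_{31}+\alpha_{12}\alpha_{32}+\alpha_{13}\alpha_{23}-\sum_i z_{i+}z_{i-}.
\end{aligned} \tag{5}
$$

Terms of $Q$ with both photons in one port may be omitted, since $\Pi$ removes them.

The last sum in $Q$ cancels the terms $z_{i+}z_{i-}Z$ in Eq. (4). The first three terms of $Q$, multiplied by $Z=\alpha_{11}+\alpha_{22}+\alpha_{33}$, give $|111\rangle+|222\rangle+|333\rangle$. Each triangle then contributes

$$
-z_{i+}z_{i-}(z_{i+}+z_{i-})=\tfrac16\left(\beta_{2i+2}^3+\beta_{2i+3}^3\right).
$$

Because $\Pi\beta_c^3|0\rangle=6|ccc\rangle$, we arrive at

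$$
|\psi\rangle=\sum_{c=1}^{t+2}|ccc\rangle . \tag{6}
$$

For $d\ge t+2$ this state has fidelity $(t+2)/d$. For smaller $d$ one blocks the surplus modes and obtains fidelity one.

To see that no arrangement does better, sort the terms of Eq. (2) by the partner of the photon in port 1. A similar expansion is used in Ref. [9], and what follows is a quantitative form of the slice-rank argument [15].

If the partner is trigger $\tau$, photon 1 is in the state given by the port-1 part of $z_\tau$. Let $E_1$ project onto the span of these $t$ states. If the partner is photon 2, then photon 3 is in one fixed state, obtained by summing over the pairings of port 3 and the triggers. Let $E_3$ project onto that state, and define $E_2$ in the same way.

The state $|\psi\rangle$ thus lies in the range of the projector

$$
1-(1-E_1)(1-E_2)(1-E_3)\ \le\ E_1+E_2+E_3 .
$$

Each photon of the state (1) is maximally mixed, so the right side has expectation value at most $(t+1+1)/d$ in that state. This bounds the fidelity and proves Eq. (3).

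We next keep the single trigger of Ref. [2] and allow more signal photons. Our second result is that

$$
|\psi\rangle=\sum_{c=1}^d\lambda_c|c\rangle^{\otimes N},\quad \text{all }\lambda_c\ne0,\quad d\ge3,\quad t\le1
\qquad\Longrightarrow\qquad N+t=4,\quad d=3. \tag{7}
$$

The case $t=0$ is the theorem of Ref. [10]. The case $t=1$ is new. It contains the former, because any signal port becomes a trigger when it is projected onto a superposition of its modes.

Three ideas in the proof are borrowed. They are the rotation of two copies of the network against a product of determinants, the resulting vanishing of higher-order terms, and the use of a polynomial differential equation to leave one partner per mode. We recall them from an account of the trigger-free proof, which we attribute to Ref. [10] but were unable to consult. As we recall it, that argument uses the independent modes available at every port, whereas a trigger has only one mode. The degree bound (13), the scaling argument leading to Eq. (15), and the conversion of the trigger into a signal port overcome this difficulty. We prove every step.

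Let $t=1$, so that the set $U$ of signal ports has odd size, and write $z=\sum L_{vc}\alpha_{vc}$. The central step is to show, under the hypothesis of (7), that

$$
\text{for each mode }a\text{ there is exactly one port }q\text{ with }L_{qa}\ne0. \tag{8}
$$

Introduce variables $X_{vc}$. For a string $w$ of modes on a set $S\subseteq U$, define

$$
\Phi_w(X)=e^{\Delta_X}\prod_{v\in S}X_{vw_v},\qquad
\Delta_X=\sum_{u<v}\sum_{a,b}W_{uv}(a,b)\frac{\partial^2}{\partial X_{ua}\,\partial X_{vb}} .
$$

This is the sum over all partial pairings of $S$, with a factor $W$ for each pair and a factor $X$ for each unpaired port. For $S=U$, the amplitude of $|w\rangle$ in $|\psi\rangle$ is the coefficient of $s$ in $\Phi_w(sL)$. Writing $a^S$ for the constant string on $S$, we have in particular

$$
\lambda_a=\sum_q L_{qa}C_{qa},\qquad C_{qa}=\Phi_{a^{U\setminus q}}(0). \tag{9}
$$

While proving (8) we may take all $\lambda_a=1$. This only requires rescaling the modes of one port, which does not change which amplitudes vanish.

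Take a second set of variables $Y$, and consider the rotation

$$
R(X,Y)=(X\cos\theta-Y\sin\theta,\ X\sin\theta+Y\cos\theta).
$$

The operator $\mathcal G=e^{\Delta_X+\Delta_Y}$ commutes with this substitution, since each combination $\partial_{X_i}\partial_{X_j}+\partial_{Y_i}\partial_{Y_j}$ does. For two strings $w,w'$ on $S$, the product of determinants

$$
D_{w,w'}=\prod_{v\in S}\left(X_{vw_v}Y_{vw'_v}-X_{vw'_v}Y_{vw_v}\right)
$$

is invariant under $R$. The same is therefore true of

$$
\mathcal G D_{w,w'}=\sum_{J\subseteq S}(-1)^{|J|}\,\Phi_{w_J}(X)\,\Phi_{w'_J}(Y), \tag{10}
$$

where $w_J$ and $w'_J$ are obtained by exchanging the letters of $w$ and $w'$ on $J$.

First take $S=U$. An odd number of ports cannot be completely paired, so the polynomial (10) vanishes at $Y=0$. By rotation it vanishes at $(X,Y)=(sL,s'L)$ for all real $s,s'$.

Let $w$ omit some mode $c$, put $w'=c^U$, and extract the term linear in $s'$. By hypothesis only constant strings $w'_J$ contribute. These arise from $J=\emptyset$ and, if $w$ is constant, from $J=U$, which carries a minus sign. It follows that

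$$
\Phi_w(sL)=
\begin{cases}
g(s),& w\text{ constant},\\
0,& w\text{ nonconstant and omitting a mode},
\end{cases} \tag{11}
$$

with the same polynomial $g(s)=s+O(s^3)$ for all constant strings. Since $d\ge3$, this covers every string made of two letters.

Now fix a port $q$ and two modes $a\ne b$. Put $K=U\setminus q$ and

$$
F_1=\mathcal G\left(X_{qb}D_{b^K,a^K}\right),\qquad F_2=\mathcal G\left(Y_{qb}D_{b^K,a^K}\right).
$$

These rotate as a vector, so that $F_1\circ R=F_1\cos\theta-F_2\sin\theta$. Expand $F_1$ as in Eq. (10). At $X=sL$, Eq. (11) removes every term except $J=\emptyset$, leaving $F_1(sL,Y)=g(s)\Phi_{a^K}(Y)$.

For an arbitrary vector $M$, the rotation sends $(sL+rM\sin\theta,\ rM\cos\theta)$ to $(sL\cos\theta,\ sL\sin\theta+rM)$. Consequently

$$
g(s\cos\theta)\,\Phi_{a^K}(sL\sin\theta+rM)
=\left(F_1\cos\theta-F_2\sin\theta\right)(sL+rM\sin\theta,\ rM\cos\theta). \tag{12}
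$$

Write $\Phi_{a^K}(sL+rM)=\sum_j h_j(s)r^j$ and compare the coefficients of $r^j$. On the right, each power of $r$ comes with one sine or cosine, so no angular frequency above $j+1$ occurs. On the left we have $g(s\cos\theta)h_j(s\sin\theta)$. If $h_j\neq0$, its leading coefficient in $s$ is a nonzero multiple of $(\cos\theta)^{\deg g}(\sin\theta)^{\deg h_j}$, which contains the frequency $\deg g+\deg h_j$. Thus

$$
\deg g+\deg h_j\le j+1\qquad\text{whenever }h_j\ne0. \tag{13}
$$

By Eq. (9) there is a port $q$ for which $h_0(0)=C_{qa}\ne0$. Hence $g(s)=s$, and $\deg h_j\le j$ for every $q$ and $M$.

From here on only mode $a$ is involved. Abbreviate $x_v=X_{va}$ and $\ell_v=L_{va}$, and put $p=\Phi_{a^U}$ and $p_q=\partial p/\partial x_q=\Phi_{a^{U\setminus q}}$. Substitute $x=s\ell+y/s$, which turns $p$ and $p_q$ into Laurent polynomials in $s$. The bound $\deg h_j\le j$ says that $p_q$ contains no positive power of $s$. Moreover, $p$ equals $g(s)=s$ at $y=0$, and $\partial p/\partial y_q=p_q/s$. Therefore

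$$
p_q=f_q(y)+O(1/s),\qquad p=s+O(1/s), \tag{14}
$$

where $f_q$ is a polynomial with $f_q(0)=C_{qa}$.

In a partial pairing, port $q$ is either unpaired or paired with some $v$. This gives

$$
p=x_qp_q+\sum_{v\ne q}W_{qv}(a,a)\,\frac{\partial p_q}{\partial x_v}.
$$

Insert Eq. (14), use $\partial/\partial x_v=s\,\partial/\partial y_v$, and take the coefficient of $s$:

$$
1=\ell_qf_q+\sum_{v\ne q}W_{qv}(a,a)\,\frac{\partial f_q}{\partial y_v}. \tag{15}
$$

If $\ell_q\ne0$, then $f_q$ must be constant, because the derivatives cannot cancel its part of highest degree. In that case $L_{qa}C_{qa}=1$. Every port with $L_{qa}\ne0$ thus contributes exactly one to the sum (9), whose value is one. This proves (8).

We use (8) to turn the trigger into a signal port. Call the distinguished ports $q_1,\dots,q_d$. Replace the trigger by a port $0$ with $d$ modes, whose only nonzero amplitudes are $W_{0q_c}(c,c)=L_{q_cc}$. For every $c$, erase all other pairs that involve mode $c$ of port $q_c$.

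For a string $w$ on $U$, let $I(w)=\{c:w_{q_c}=c\}$. Port $0$ in mode $c$ has a partner only if $c\in I(w)$. Any second element $b$ of $I(w)$ would then leave port $q_b$ without a partner. The new amplitude of $|c\rangle|w\rangle$ therefore vanishes unless $I(w)=\{c\}$. When $I(w)=\{c\}$, it equals the old amplitude of $|w\rangle$: the old trigger could only be paired with $q_c$, and no erased pair occurs among the remaining ports. Since $I(c^U)=\{c\}$, the new arrangement produces $\sum_c\lambda_c|c\rangle^{\otimes(N+1)}$ with no trigger.

At this point (7) follows from Ref. [10], but (8) also yields a short direct argument. Consider a trigger-free arrangement on $n\ge4$ ports that satisfies the hypothesis of (7). Project any port $u$ onto a superposition of its modes, with nonzero coefficients $\xi_c$. This makes it a trigger with $L_{va}=\sum_c\xi_cW_{uv}(c,a)$.

For fixed $a$, only one of these linear forms in $\xi$ can be nonzero, since otherwise a generic $\xi$ would contradict (8). By Eq. (9), that form satisfies $L_{va}C_{va}=\xi_a\lambda_a$, where $C_{va}$ does not depend on $\xi$. Hence both photons of every pair have the same mode, and the pairs of mode $a$ form a perfect matching $M_a$ of the ports. Each string now arises from at most one pairing, so nothing can cancel. No perfect matching may therefore mix different modes.

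The rest is Bogdanov's theorem [6], whose proof we include. The union of $M_1$ and $M_2$ must be a single cycle, since otherwise we could use $M_1$ on one component and $M_2$ on the others. Number the ports $0,\dots,n-1$ along this cycle. An edge of $M_3$ between ports of opposite parity could be completed along the cycle to a mixed matching. All edges of $M_3$ therefore join ports of equal parity.

Choose an edge of $M_3$ spanning the shortest arc, and shift the numbering so that this arc runs from $0$ to $j$. The $M_3$ partner $j'$ of port $1$ is odd, and $j'>j$ by minimality. Removing $0,1,j,j'$ leaves arcs with even numbers of ports, which can be paired along the cycle. The resulting matching is mixed unless $n=4$. On four ports any two of the $M_a$ must form a four-cycle, and only three pairings exist, so $d=3$. This completes the proof of (7).

Beyond four photons, additional triggers are thus unavoidable for $d\ge3$. Our third result is that few are needed. For all $N\ge3$ and $d\ge2$, the state (1) can be produced exactly with

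$$
t\le 6\,d^{5/2}\sqrt N . \tag{16}
$$

For $d=3$ and $N$ a perfect square, $t=3\sqrt N$ is enough.

The idea is to place the signal ports on a planar lattice and connect the triggers only to its boundary. A suitable boundary condition forces a unique pairing of the whole interior, as in the frozen phases of dimer models [16]. The triggers prepare a superposition of $d$ such boundary conditions. In doing so they imitate a multiphoton emitter, a role for ancillas identified in Ref. [12].

Let $\mathbf v_1,\dots,\mathbf v_d\in\mathbb Z^2$ be distinct points, each an extreme point of their convex hull. Take finite sets $A,B\subset\mathbb Z^2$ such that $B+\mathbf v_c\subseteq A$ for all $c$ and $\nu=|A|-|B|\ge1$. Use one signal port for each point of $A$ and a separate one for each point of $B$. For each $\mathbf b\in B$ and each $c$, let a pair of unit amplitude join $\mathbf b$ to $\mathbf b+\mathbf v_c\in A$, with both photons in mode $c$. This defines $Q$.

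The set $S_c=A\setminus(B+\mathbf v_c)$ has $\nu$ ports. Suppose that exactly these ports are already occupied. Any pairing of the others joins $B$ to $B+\mathbf v_c$, so its displacements add up to $|B|\mathbf v_c$. Since $\mathbf v_c$ is an extreme point, every displacement must equal $\mathbf v_c$. (Li and Liu use the same convexity argument for three-photon sources [17].) With $\gamma_c=\sum_{v\in S_c}\alpha_{vc}$, we obtain

$$
\Pi\,\gamma_c^{\,\nu}e^Q|0\rangle=\nu!\,|c\rangle^{\otimes N}. \tag{17}
$$

Now take $d\nu$ triggers with $z_{cj}=e^{2\pi \mathrm i j/\nu}\gamma_c$, for $c=1,\dots,d$ and $j=1,\dots,\nu$. If necessary, add one trigger with $z=0$ to make $t-\nu$ even. Join every two triggers with unit weight.

The operators $z_\tau$ feed only $A$, while $Q$ feeds $A$ and $B$ equally. Only the part of $P$ of degree $\nu$ therefore survives the projection. That part is $(t-\nu-1)!!\,e_\nu(z)$, where $e_\nu$ is the elementary symmetric polynomial. Its value follows from a root-of-unity identity familiar in algebraic complexity [18]:

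$$
\prod_{c,j}(1+xz_{cj})=\prod_c\left[1-(-x\gamma_c)^\nu\right],
\qquad\text{so}\qquad
e_\nu(z)=(-1)^{\nu+1}\sum_c\gamma_c^{\,\nu}.
$$

Together with Eq. (17) this gives

$$
|\psi\rangle=(-1)^{\nu+1}\,\nu!\,(t-\nu-1)!!\,\sum_{c=1}^d|c\rangle^{\otimes N},\qquad t\le d\nu+1. \tag{18}
$$

It remains to choose the sets. For $d=3$ and $N=\sigma^2$, take the vectors $(0,0)$, $(1,0)$ and $(0,1)$. Let $A$ and $B$ consist of the nonnegative lattice points with coordinate sum at most $\sigma-1$ and $\sigma-2$, respectively. The ports then form a triangular piece of the honeycomb lattice, with $|A|+|B|=\sigma^2$, $\nu=\sigma$ and $t=3\sigma$.

For general $N$ and $d$, take the points $\mathbf v_c=(c-1,(c-1)^2)$ on a parabola. Put $\delta=d-1$, $\kappa=\sqrt{N/(2\delta^3)}$ and $k=\lfloor\kappa\rfloor$. If $\kappa\ge2$, let $B$ be a rectangle of $(k-1)\delta$ by $(k-1)\delta^2$ points. All its translates fit in a rectangle of $k^2\delta^3\le N/2$ points, which we enlarge arbitrarily to a set $A$ of $N-|B|$ points. Then

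$$
0<\nu=2\delta^3\left[\kappa^2-(k-1)^2\right]\le2\delta^3\left[\kappa^2-(\kappa-2)^2\right]<8\delta^3\kappa .
$$

If $\kappa<2$, take $B$ empty and $|A|=N$, so that again $\nu=2\delta^3\kappa^2<8\delta^3\kappa$. In both cases $t\le4\sqrt2\,d\,\delta^{3/2}\sqrt N+1$, which implies Eq. (16).

These results are theoretical, and they count photons rather than coincidence rates, which we have not optimized. As in Ref. [2], the states are conditioned on the detection of all photons. The bound (3) applies to approximate states as well. Statement (7) concerns exact states only, and necessarily so, since the six-photon, three-level state can be approached without triggers at the price of a vanishing rate [11].

The results have three consequences. First, the three levels reached in Ref. [4] are the limit for two pairs, and each further pair adds exactly two levels. A six-fold coincidence thus suffices for a five-level state of three photons, and an eight-fold coincidence for a seven-level state. Second, every odd $N\ge5$ requires at least three triggers when $d\ge3$. Projecting one photon of the six-photon solution of Ref. [11] shows that three is the exact minimum for $N=5$ and $d=3$. Third, for any fixed dimension an exact $N$-photon GHZ state needs only $N/2+O(\sqrt N)$ pairs, asymptotically no more than a polarization GHZ state. Whether the number of triggers must grow with $N$ at all remains open.

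---

[1] D. M. Greenberger, M. A. Horne, and A. Zeilinger, in *Bell's Theorem, Quantum Theory, and Conceptions of the Universe*, edited by M. Kafatos (Kluwer, Dordrecht, 1989).

[2] D. Bouwmeester, J.-W. Pan, M. Daniell, H. Weinfurter, and A. Zeilinger, Phys. Rev. Lett. **82**, 1345 (1999).

[3] A. Zeilinger, M. A. Horne, H. Weinfurter, and M. Żukowski, Phys. Rev. Lett. **78**, 3031 (1997).

[4] M. Erhard, M. Malik, M. Krenn, and A. Zeilinger, Nat. Photonics **12**, 759 (2018).

[5] M. Krenn, X. Gu, and A. Zeilinger, Phys. Rev. Lett. **119**, 240403 (2017).

[6] I. Bogdanov, answer to "Graphs with only disjoint perfect matchings," MathOverflow (2017).

[7] M. Krenn, X. Gu, and D. Soltész, arXiv:1902.06023.

[8] L. S. Chandran, R. Gajjala, and A. M. Illickan, "Krenn-Gu conjecture for sparse graphs," in Proceedings of MFCS 2024.

[9] M. Krenn, M. Firsching, G. Tsoukalas, R. Gajjala, X. Gu, and S. Chaudhuri, arXiv:2611.26300.

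[10] R. Rajasekaran, Lean proof of the Krenn-Gu conjecture (September 2026), as reported in Table I of Ref. [9] and in Ref. [17].

[11] C. Ruiz-Gonzalez *et al.*, Quantum **7**, 1204 (2023); arXiv:2210.09980.

[12] S. Arlt, C. Ruiz-Gonzalez, and M. Krenn, arXiv:2210.09981.

[13] W.-B. Xing, X.-M. Hu, Y. Guo, B.-H. Liu, C.-F. Li, and G.-C. Guo, arXiv:2304.12813.

[14] S. Paesani *et al.*, Phys. Rev. Lett. **126**, 230504 (2021); S. Chin *et al.*, Phys. Rev. Lett. **133**, 253601 (2024).

[15] T. Tao, "A symmetric formulation of the Croot-Lev-Pach-Ellenberg-Gijswijt capset bound," blog post (2016).

[16] R. Kenyon, A. Okounkov, and S. Sheffield, Ann. Math. **163**, 1019 (2006).

[17] H. Li and X. Liu, arXiv:2611.32673.

[18] A. Shpilka, J. Comput. Syst. Sci. **65**, 639 (2002).
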